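\documentclass{article}

\usepackage{amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{fait}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\ \hfill$\square$\bigskip}
\newcommand{\rk}{\hbox{\rm rk}\,}
\newcommand{\PSL}{\hbox{\rm PSL}}
\renewcommand{\o}{^\circ}

\title{Involutions, genericity, and nilpotent centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analog of Glauberman's $Z^{*}$-theorem for groups of finite Morley
rank in the case of a nilpotent centralizer: a connected group with an isolated
involutive automorphism whose fixed subgroup is nilpotent is solvable. No
assumption is made on simple sections or on Sylow $2$-subgroups. We assume only
that the additive group of a field is never a section of the multiplicative group
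of a field. Under the same assumption, an infinite simple group which has
involutions, all with nilpotent centralizers, is $\PSL_{2}$ in characteristic $2$.
\end{abstract}

An involution is {\em isolated} if it commutes with none of its other conjugates.
In a finite group, Glauberman's $Z^{*}$-theorem \cite{Gla66} makes such an
involution central modulo a normal subgroup of odd order, and the Feit-Thompson
theorem makes that subgroup solvable. Both theorems rest on character theory and
neither is known for groups of finite Morley rank. They are two of the principal
gaps in the work on the Cherlin-Zilber conjecture, which asserts that infinite
simple groups of finite Morley rank are algebraic. Isolated involutions survive in
two of the configurations left open by Deloro and Jaligot \cite{DJ16}, and in the
hypothetical sharply $2$-transitive groups that Tent discusses as possible
counterexamples \cite{Ten26}.

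The coset method of \cite{CJ04}, given a general form by Jaligot in \cite{Jal08},
bounds the Weyl group from above, by showing that an unwanted coset would be both
generous and nongenerous. The $Z^{*}$ problem asks for a bound from below, since a
trivial Weyl group makes all involutions isolated in odd type. We show here that a
coset argument contributes to this problem too.

We use one assumption on fields. With a word borrowed from \cite{Fre09}, we call a
group of finite Morley rank {\em subtame} if its ambient structure interprets no
infinite fields $F$ and $K$ such that $F_{+}$ is definably isomorphic to a
definable section of $K^{\times}$. Such a section would be torsion-free. Hence both
fields would have characteristic $0$, by \cite{Wag01} in the case of $K$; one would
have $\rk(F)<\rk(K)$; and $K$ would be a {\em bad field}, that is, $K^{\times}$
would have a proper infinite definable subgroup. So a group is subtame if it
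interprets no bad field of characteristic $0$. It is also subtame if all the fields
of characteristic $0$ that it interprets have the same rank, bad or not.

An {\em involutive automorphism} of $G$ will be a definable automorphism $\alpha$
with $\alpha^{2}=1$. We view it as an involution of the semidirect product
$G\rtimes\mathbb{Z}/2\mathbb{Z}$, and we call it {\em isolated} if it is isolated
there. Conjugation by an isolated involution of $G$ is an example. So is any
involutive automorphism of a group without involutions.

\begin{theo}[$Z^{*}$ for nilpotent centralizers]\label{TheoZ}
Let $G$ be a connected subtame group of finite Morley rank and $\alpha$ an isolated
involutive automorphism of $G$. If $C_{G}(\alpha)$ is nilpotent, then $G$ is
solvable.
\end{theo}

When all involutions have nilpotent centralizers, isolation need not be assumed.
Recall that a connected group has {\em odd type} if it has involutions but no
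infinite elementary abelian $2$-subgroup.

\begin{theo}\label{TheoOdd}
A connected subtame group of finite Morley rank and of odd type in which every
involution has a nilpotent centralizer is solvable.
\end{theo}

\begin{cor}\label{CorSimple}
Let $G$ be an infinite simple subtame group of finite Morley rank with involutions.
If all of them have nilpotent centralizers, then $G\simeq\PSL_{2}(K)$ for an
algebraically closed field $K$ of characteristic $2$.
\end{cor}

Theorem \ref{TheoZ} also applies to Weyl groups, to Frobenius groups, and to groups
without involutions. By the Weyl group we mean $N(T)/C\o(T)$ for a maximal decent
torus $T$, as in \cite{Jal08}.

\begin{cor}\label{CorAppl}
Let $G$ be a connected subtame group of finite Morley rank.
\begin{itemize}
\item[$(1)$]
If $G$ has odd type and a trivial Weyl group, and one of its involutions has a
nilpotent centralizer, then $G$ is solvable.
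\item[$(2)$]
If $G$ is a Frobenius group with a definable nilpotent complement containing an
involution, then it splits.
\item[$(3)$]
Suppose that $G$ has no involutions and that no bad field is interpretable. If some
finite $2$-group of definable automorphisms of $G$ has a solvable group of fixed
points, then $G$ is nilpotent.
\end{itemize}
\end{cor}

The closest earlier result is due to Clausen and Tent \cite{CT21}. They prove item
$(2)$ for groups interpreting no bad field of characteristic $0$, following the
theorem of Delahan and Nesin on sharply $2$-transitive groups with nilpotent point
stabilizers \cite[Theorem 11.73]{BN94}. From those works we take the idea of
studying the stabilizer of a generic ``line'' of involutions. There the centralizer
of an involution is malnormal by hypothesis, and the involution lies in a connected
group. Theorem \ref{TheoZ} assumes neither. For groups without involutions, it was
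known that simple bad groups and certain full Frobenius groups have no nontrivial
involutive automorphisms; see \cite[\S3]{Wag17}. The analysis of \cite{DJ16} allows
solvable centralizers, under a hypothesis of local solvability. In its configurations
CiBo$_{\emptyset}$ and CiBo$_{1}$ the centralizer of an isolated involution is a
Borel subgroup, and Theorem \ref{TheoZ} shows that in a subtame group this subgroup
cannot be nilpotent.

The proof has three steps. In a minimal counterexample we first show that
$N\o(C_{G}(\alpha))$ is generous. It follows that a certain coset inverted by
$\alpha$ is not generous, and this produces a central torus of $C_{G}(\alpha)$
stabilizing the generic line. Finally, two conjugacy classes of elements of that
torus multiply generically into a single class, which is impossible.

We do not obtain the full $Z^{*}$ conjecture, even for solvable centralizers, and
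we have not been able to remove subtameness. The point where the argument stops is
indicated at the end.

\section{Involutions, tori, and unipotence}

Our general references are \cite{BN94} and \cite{ABC08}. Definable sets may involve
parameters and quotients. We work in a sufficiently saturated structure, which is
harmless since finiteness is a definable condition in families, and from now on
that structure is assumed subtame. We write $d(g)$ for the definable hull of an
element $g$, and $[a,b]=a^{-1}a^{b}$. Zilber's indecomposability theorem is used
without mention.

\begin{fait}\label{FactBasic}
{\bf \cite{BN94,ABC08}}
\begin{itemize}
\item[$(1)$]
A $2$-element of a definable quotient lifts to a $2$-element. A definable abelian
group without involutions is uniquely $2$-divisible.
\item[$(2)$]
A definable group having an involutive automorphism without nontrivial fixed points
is abelian, is inverted by that automorphism, and has no involutions.
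\item[$(3)$]
Suppose that a connected solvable group $H$ acts definably and nontrivially on an
$H$-minimal abelian group $V$. Then $V\simeq K_{+}$ for a definable field $K$, and
$H/C_{H}(V)$ acts as a subgroup of $K^{\times}$.
\item[$(4)$]
An infinite definable division ring is an algebraically closed field. In
characteristic $0$ its additive group has no proper nontrivial definable subgroup.
\item[$(5)$]
A definable divisible abelian group has finitely many elements of each finite
order, and its definable connected subgroups are divisible.
\end{itemize}
\end{fait}

A definable subset of a group is {\em generous} if the union of its conjugates is
generic. In a connected group, any two generous sets have conjugates which meet. We
use the following criterion.

\begin{fait}\label{FactGen}
{\bf \cite[Corollary 5]{Jal08}}
Let $X$ be a definable subset of a group of finite Morley rank, with
$\rk(X)=\rk(N(X))$. If the elements of $X$ lying in only finitely many conjugates
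of $X$ form a set of rank $\rk(X)$, then $X$ is generous.
\end{fait}

Given an involutive automorphism $\alpha$ of $G$, we write $I=\alpha^{G}$ for its
class in the semidirect product, $C=C_{G}(\alpha)$, and $C_{x}=C_{G}(x)$ for $x$ in
$I$. Products of two elements of $I$ lie in $G$. The next lemma collects the usual
dihedral arguments; compare \cite{BBC07} and \cite{CT21}.

\begin{lem}\label{LemInv}\
\begin{itemize}
\item[$(1)$]
Let $x,y\in I$ be such that $d(xy)$ has no involutions, and let $s$ be the square
root of $xy$ in $d(xy)$. Then $x^{s}=y$, and $xs$ is an element of $I$ exchanging
$x$ and $y$. An element of $G$ inverted by $x$ and centralized by $y$ has order at
most $2$.
\item[$(2)$]
$\alpha$ is isolated if and only if no $d(xy)$, with $x,y\in I$, contains an
involution.
\item[$(3)$]
Suppose $\alpha$ isolated. Then $G=C\cdot(\alpha I)$, and $C$ is connected if $G$
is. If $N$ is a definable normal $\alpha$-invariant subgroup, then $\alpha$ is
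isolated on $G/N$, with centralizer $CN/N$.
\end{itemize}
\end{lem}
\proof
$(1)$. As $x$ inverts $d(xy)$, we have $x^{r}=xr^{2}$ for all $r$ in $d(xy)$. Hence
$x^{s}=y$, and $xs\in I$ since $s$ is a square. Also $x^{xs}=x^{s}=y$. If $x$
inverts $t$ and $y$ centralizes it, then $xy$ inverts $t$. But the $2$-divisible
group $d(xy)$ acts trivially on $\{t,t^{-1}\}$, so $t=t^{-1}$.

$(2)$. The product of two distinct commuting elements of $I$ is an involution.
Conversely, $d(xy)$ is generated by $xy$ modulo squares, so every element of
$x\cdot d(xy)$ is conjugate to $x$ or to $y$. If $k$ is an involution of $d(xy)$,
then $xk$ is an element of $I$ other than $x$ which commutes with $x$.

$(3)$. Item $(1)$, applied to $\alpha$ and $\alpha^{g}$, gives $g\in Cs$ with
$s\in\alpha I\cap d([\alpha,g])$. If $Cs=Cs'$ with $s,s'\in\alpha I$, then
$s^{2}=s'^{2}$. In the absence of involutions $d(s)=d(s^{2})=d(s')$, and so $s=s'$.
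Thus multiplication is a definable bijection from $C\times\alpha I$ onto $G$, and
$C$ has Morley degree $1$ if $G$ has. Isolation passes to $G/N$ by $(2)$ and Fact
\ref{FactBasic} $(1)$. Finally, if $[\alpha,g]\in N$ then $s\in N$, and $g\in CN$.
\qed

We call {\em rigid torus} a definable divisible abelian group with no definable
section definably isomorphic to the additive group of an infinite definable field.
Subtameness says that $K^{\times}$ is a rigid torus for every infinite definable
field $K$. This is a hereditary version of the pseudo-tori of \cite{Fre09}. The
properties below are modeled on those of pseudo-tori and of the good tori of
\cite{Che05}, and we prove them in the form needed.

\begin{lem}\label{LemTori}
Let $T$ be a rigid torus, defined over a small model $\mathcal{M}$.
\begin{itemize}
\item[$(1)$]
Definable connected subgroups, definable quotients, and finite products of rigid
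tori are rigid tori.
\item[$(2)$]
Every definable subgroup of $T$ is defined over $\mathcal{M}$. In particular,
uniformly definable families of subgroups of $T$, or of homomorphisms between two
rigid tori, are finite, and $d(t)=T$ for $t$ generic over $\mathcal{M}$.
\item[$(3)$]
A connected group acting definably on $T$ acts trivially. A rigid torus contained in
a definable connected nilpotent group is central in it.
\item[$(4)$]
Let $H$ be connected, with a normal subgroup $T_{1}$ which is finite or a rigid
torus. If $H/T_{1}$ is a rigid torus, then so is $H$.
\end{itemize}
\end{lem}
\proof
$(1)$. Only products need an argument. If $F_{+}$ is a section of a divisible
abelian group $H$, then $F$ has characteristic $0$. By Fact \ref{FactBasic} $(4)$,
for any definable subgroup $H_{1}$ of $H$, the group $F_{+}$ is then a section of
$H_{1}$ or of $H/H_{1}$.

$(2)$. The torsion elements of an $\mathcal{M}$-definable quotient of $T$ are
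algebraic, hence defined, over $\mathcal{M}$. So it suffices to treat connected
subgroups. Choose a counterexample $H\leq T$ with $H$ connected of least rank. The
sum $H_{0}$ of the proper definable connected subgroups of $H$ is defined over
$\mathcal{M}$. So $H/H_{0}\leq T/H_{0}$ is again a counterexample, and $H_{0}$ is
trivial. If $H$ had torsion, it would be the definable hull of its torsion, and
would be defined over $\mathcal{M}$. Thus $H$ is torsion-free and has no proper
nontrivial definable subgroup.

The group $H$ has infinitely many images under automorphisms fixing $\mathcal{M}$.
Their sum is the direct sum $H_{1}\oplus\cdots\oplus H_{n}$ of finitely many of
them. Each image projects isomorphically onto some $H_{i}$, and so is the graph of
a homomorphism from $H_{i}$ to the sum of the other factors. Hence, for some $i$
and $j$, there is an infinite uniformly definable family of isomorphisms from
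$H_{i}$ to $H_{j}$. This gives an infinite uniformly definable family $\Phi$ of
endomorphisms of $H_{j}$.

The definable endomorphisms of $H_{j}$ form a division ring $E$, and evaluation at
a nontrivial element $h$ embeds $E_{+}$ in $H_{j}$. The infinite definable set
$\Phi(h)$ generates $H_{j}$ in boundedly many steps. So the evaluation map is onto,
and every element of $E$ is a signed sum of boundedly many elements of $\Phi$.
Therefore $E$ is a definable field with $E_{+}\simeq H_{j}$, a contradiction.

The remaining claims follow by saturation, homomorphisms being identified with
their graphs.

$(3)$. The first claim follows from $(2)$. Let $T\leq H$ with $H$ connected and
nilpotent. By induction on the class, $[T,H]\leq Z(H)$. The maps $t\mapsto[t,h]$
are then homomorphisms, and their images generate a rigid torus by $(1)$. There are
finitely many such maps by $(2)$, so $C_{H}(T)$ has finite index in $H$ and equals
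$H$.

$(4)$. The group $T_{1}$ is central in $H$. Commutation with an element of $H$
gives a homomorphism from $H/T_{1}$ to $T_{1}\o$, and these homomorphisms are
finite in number. So $H$ is abelian. Its $n$-th powers form a subgroup of finite
index, so $H$ is divisible. We conclude as in $(1)$.
\qed

A definable connected solvable group will be called {\em unipotent} if it has no
nontrivial definable homomorphism to a rigid torus. Among definable solvable
groups, this property passes to quotients, to extensions, and to groups generated
by unipotent subgroups.

\begin{lem}\label{LemUnip}\
\begin{itemize}
\item[$(1)$]
If $H$ is definable and $H\o$ is solvable, then $H$ has a largest unipotent
subgroup $\rho(H)$. This subgroup is nilpotent, and $H\o/\rho(H)$ is a rigid torus.
\item[$(2)$]
If $U$ is a normal unipotent subgroup of a definable connected nilpotent group $H$,
then all the groups $[U,H,\dots,H]$ are unipotent. In particular, if $U\neq1$, then
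$U$ has a nontrivial unipotent subgroup central in $H$.
\item[$(3)$]
If $Y<U$ are unipotent, then $Y<\rho(N_{U}(Y))$.
\end{itemize}
\end{lem}
\proof
$(1)$. We may assume $H$ connected. By Lemma \ref{LemTori} $(1)$ and $(4)$, there
is a smallest definable connected normal subgroup $\rho(H)$ with a rigid torus as
quotient. By Lemma \ref{LemTori} $(4)$ again $\rho(\rho(H))=\rho(H)$, so $\rho(H)$
is unipotent. It clearly contains every unipotent subgroup. Take a series of
definable connected normal subgroups of $H$ with $H$-minimal factors. By Fact
\ref{FactBasic} $(3)$ and subtameness, $H$ acts on each factor through a rigid
torus. So $\rho(H)$ centralizes each factor, and is nilpotent.

$(2)$. Put $U_{1}=U$ and $U_{j+1}=[U_{j},H]$. The group $U_{j+1}/U_{j+2}$ is
generated by the images of $U_{j}/U_{j+1}$ under the homomorphisms induced by
$u\mapsto[u,h]$. So all the factors are unipotent, and hence so is each $U_{j}$.

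$(3)$. The last term of the lower central series of $U$ not contained in $Y$
normalizes $Y$, and it is unipotent by $(2)$.
\qed

\section{Centralizers and generosity}

Both theorems will be reduced to the following statement.

\begin{prop}\label{PropMain}
There is no nontrivial connected subtame group $G$ of finite Morley rank with an
involutive automorphism $\alpha$ satisfying the following four conditions.
\begin{itemize}
\item[{\rm (a)}]
$G$ has no nontrivial solvable normal subgroup.
\item[{\rm (b)}]
$C=C_{G}(\alpha)$ is connected and nilpotent.
\item[{\rm (c)}]
Every proper definable connected $\alpha$-invariant subgroup is solvable, and
$\alpha$ is isolated on it.
\item[{\rm (d)}]
If $x,y\in I$ and $C_{x}\neq C_{y}$, then $d(xy)$ has no involutions.
\end{itemize}
\end{prop}

Until this proposition is proved, $G$ and $\alpha$ are assumed to satisfy (a)--(d).
Normalizers and centralizers are taken in $G$. We have $1<C<G$ by (a), (b) and Fact
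\ref{FactBasic} $(2)$, so $I$ is infinite, of Morley degree $1$. Two consequences of
(a) and (c) will be used repeatedly. First, a nontrivial definable normal
$\alpha$-invariant subgroup of $G$ equals $G$. Second, if a nontrivial definable
solvable subgroup is normalized by an element of $I$, then its connected normalizer
is solvable.

The next lemma recovers enough of the structure of a Frobenius group for our
purpose. Its proof combines a maximal intersection argument, in the manner of
\cite{CJ04}, with Bender's use of involutions exchanging two conjugates of a
strongly embedded subgroup.

\begin{lem}\label{LemDich}
At least one of the following holds.
\begin{itemize}
\item[{\rm (i)}]
$N\o(C)$ is a rigid torus.
\item[{\rm (ii)}]
$N\o(C)=C$, and distinct conjugates of $C$ intersect trivially.
\end{itemize}
\end{lem}
\proof
Assume that (i) fails. As $N\o(C)$ is solvable, $\rho(N(C))\neq1$. We may thus
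choose a nontrivial unipotent subgroup $U$, maximal among those normalized by $N(C)$
and $\alpha$. Put $M=N(U)$ and $B=M\o$. Then $M<G$, the group $B$ is solvable and
contains $C$, and $\rho(M)=U$ by maximality.

For $x=\alpha^{g}$ put $U_{x}=U^{g}$. This group depends only on $C_{x}$. By (d)
and Lemma \ref{LemInv} $(1)$, whenever $U_{x}\neq U_{y}$ some element of $I$
exchanges $x$ and $y$, and hence exchanges $U_{x}$ and $U_{y}$.

\medskip\noindent
{\em Step 1. A definable subgroup with a solvable connected component cannot contain
nontrivial unipotent subgroups of two distinct conjugates of $U$.}

Let $k$ be the largest rank of $\rho(U_{1}\cap U_{2})$, for distinct conjugates
$U_{1}$ and $U_{2}$ of $U$. Suppose that $H\o$ is solvable and that $H$ contains a
unipotent subgroup of $U_{1}$ of rank greater than $k$. Put $V=\rho(H)$ and
$V_{1}=\rho(V\cap U_{1})$. As $\rk(V_{1})>k$, every element normalizing $V_{1}$
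normalizes $U_{1}$. Therefore
$$\rho(N_{V}(V_{1}))\leq V\cap\rho(N(U_{1}))=V\cap U_{1},$$
so $\rho(N_{V}(V_{1}))=V_{1}$. By Lemma \ref{LemUnip} $(3)$ we get $V=V_{1}$, that
is, $\rho(H)\leq U_{1}$. By the choice of $k$, this cannot happen for two distinct
conjugates of $U$.

It remains to see that $k=0$. Otherwise take $Y=\rho(U_{1}\cap U_{2})$ of rank $k$.
It is normalized by an element of $I$ exchanging $U_{1}$ and $U_{2}$, so $N\o(Y)$
is solvable. By Lemma \ref{LemUnip} $(3)$, $N(Y)$ contains unipotent subgroups of
both $U_{1}$ and $U_{2}$ of rank greater than $k$, which we have just excluded.

\medskip
Fix $z\in I$ with $U_{z}\neq U$, and put $D=M\cap N(U_{z})$.

\medskip\noindent
{\em Step 2. $D\o$ is a rigid torus and $B=CD\o$.}

We have $\rho(D)\leq U\cap U_{z}$, so $\rho(D)=1$ by Step 1. For each $x$ in
$\alpha^{B}$, let $m_{x}\in I$ exchange $x$ and $z$. It exchanges $U$ and $U_{z}$.
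So $m_{\alpha}m_{x}$ lies in $D$, and it conjugates $\alpha$ to $x$. Thus
$\alpha^{B}\subseteq\alpha^{D}$, and $\alpha^{B}$ is a finite union of orbits of
$D\o\leq B$, all of the same rank. Having Morley degree $1$, it is a single orbit.

\medskip\noindent
{\em Step 3. $U\leq C$.}

Suppose not. Choose a definable connected $\alpha$-invariant subgroup $N$ of $U$,
normal in $B$, and maximal such that $\alpha$ acts nontrivially on $U/N$. We use
bars for images modulo $N$. By (c), Lemma \ref{LemInv} $(3)$ applies in $B$ and in
its $\alpha$-invariant sections.

By maximality $\alpha$ centralizes $\overline{U}/Z\o(\overline{U})$, so
$\overline{U}=C_{\overline{U}}(\alpha)Z\o(\overline{U})$. It follows that
$u\mapsto[\alpha,u]$ is a homomorphism from $\overline{U}$ onto a nontrivial
subgroup $E$ of $Z\o(\overline{U})$. In particular $E$ is unipotent. The group
$\overline{C}\,\overline{U}$ normalizes $E$ and acts on
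$\alpha^{\overline{U}}=\alpha E$ by affine transformations:
$$(\alpha e)^{cu}=\alpha\,[\alpha,u]\,e^{c}.$$
By Step 2 and the modular law, $\overline{D\o}\cap\overline{C}\,\overline{U}$ is
transitive on $\alpha E$. As $E$ is connected, so is the connected component $T$ of
this intersection, and $T$ is a rigid torus.

Let $E/E_{0}$ be a $T$-minimal quotient of $E$. Then $T$ acts transitively, by
affine transformations, on the infinite set $\alpha E/E_{0}$. Suppose that an
element of $T$ acts nontrivially on $E/E_{0}$. By Fact \ref{FactBasic} $(3)$ it
acts as a scalar other than $1$, so it has exactly one fixed point in
$\alpha E/E_{0}$. The abelian group $T$ then fixes that point, against transitivity.
So $T$ acts by translations, and $E/E_{0}$ is a definable quotient of $T$. This
contradicts the unipotence of $E$.

\medskip\noindent
{\em Step 4. Conclusion.}

By Lemma \ref{LemUnip} $(2)$, $U$ has a nontrivial unipotent subgroup $Z$ central in
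$C$. By Step 3 every element of $\alpha^{B}$ centralizes $U$. Since
$B=C\cdot(\alpha\,\alpha^{B})$, the group $Z$ is central in $B$. So $D\o$
centralizes $Z$. It is normalized by $m_{\alpha}$, so it also centralizes
$Z^{m_{\alpha}}\leq U_{z}$. If $D\o$ were nontrivial, $N\o(D\o)$ would be solvable,
contrary to Step 1. Hence $D\o=1$ and $B=C$. It follows that $N(C)=M$ and
$N\o(C)=C$.

Finally let $1\neq t\in C\cap C^{g}$. The group $C\o(t)$ is proper and
$\alpha$-invariant, hence solvable, and it contains $Z$ and $Z^{g}$. By Step 1,
$U^{g}=U$, and so $C^{g}=C$.
\qed

\begin{cor}\label{CorGenerous}
The subgroup $Q=N\o(C)$ is generous in $G$ and centralizes the infinite group
$Z\o(C)$.
\end{cor}
\proof
In case (ii) this is immediate from Fact \ref{FactGen}. In case (i), $Q$ is abelian
and $N\o(Q)$ centralizes $Q$, so $N\o(Q)=Q$. By Lemma \ref{LemTori} $(2)$ the
subgroups $Q\cap Q^{g}$ are finite in number. Hence a generic element of $Q$ lies in
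no other conjugate of $Q$, and Fact \ref{FactGen} applies again.
\qed

We turn to products of two elements of $I$. Let
$$\Sigma=\{\sigma\in\alpha I~|~C\cap C(\sigma)\neq1\}.$$
This set is covered by finitely many proper definable subgroups
$H_{1},\dots,H_{n}$ of $G$. In case (i), the groups $C\cap C(\sigma)$ are finite in
number, and we take the centralizers of the nontrivial ones. In case (ii),
$\alpha y\in\Sigma$ implies $C_{y}=C$, that is, $y\in\alpha^{N(C)}$. So $\Sigma$ is
then a finite subset of $N(C)$.

Fix a small model $\mathcal{M}$ over which all these objects are defined. Let $y$ be
generic in $I$ over $\mathcal{M}$, and put
$$\tau=\alpha y,\qquad L=C(\tau).$$
The set $\alpha L$ is the line through $\alpha$ and $y$ mentioned in the
introduction.

\begin{lem}\label{LemLine}
The group $L$ is abelian, without involutions, and inverted by $\alpha$. The set
$X=\{\sigma\in\tau L\o~|~C(\sigma)=L\}$ is generic in the coset $\tau L\o$.
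\end{lem}
\proof
We first show that $\tau$ lies in no $H_{j}$. Otherwise $y_{1}y_{2}\in H_{j}$ for
every generic pair $(y_{1},y_{2})$ of $I\times I$. The generic type of $I\times I$
is invariant under conjugation by $G$ and by $\alpha$, so the same holds for each
conjugate of $H_{j}$ under these elements. The intersection of all those conjugates
is a finite intersection, and hence contains $y_{1}y_{2}\neq1$ for a sufficiently
generic pair. But it is a proper definable normal $\alpha$-invariant subgroup, a
contradiction.

In particular $\tau\notin\Sigma$. So $\alpha$, which inverts $\tau$, acts on $L$
without nontrivial fixed points, and Fact \ref{FactBasic} $(2)$ gives the first
claim. Since $L$ is $2$-divisible, we also get $L\subseteq\alpha I$.

If some $H_{j}$ met $\tau L\o$ generically, it would contain $L\o$ and then $\tau$.
So a generic element $\sigma$ of $\tau L\o$ is outside $\Sigma$, and $C(\sigma)$ is
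abelian for the same reason as $L$. As $C(\sigma)$ contains $L$, and in particular
$\tau$, it equals $L$.
\qed

Here is the coset argument.

\begin{lem}\label{LemCoset}
The group $A=(C\cap N(L))\o$ is nontrivial.
\end{lem}
\proof
If $g\in N(L)$, then $\alpha$ and $\alpha^{g}$ both invert $L$. So
$\alpha\alpha^{g}\in C(\tau)=L$, and $\alpha^{g}\in\alpha L=\alpha^{L}$. This shows
that $N(L)=(C\cap N(L))L$.

Assume $A=1$, so that $L$ has finite index in $N(L)$. If $X$ meets $X^{g}$, then
$g\in N(L)$. As $L\leq N(X)$, we have $\rk(X)=\rk(N(X))$, and each element of $X$
lies in finitely many conjugates of $X$. So $X$ is generous by Fact \ref{FactGen}.

By Corollary \ref{CorGenerous} and the connectedness of $G$, some $\sigma$ in $X$
lies in a conjugate $Q^{g}$. Then $Z\o(C)^{g}\leq C(\sigma)=L$. The elements of this
infinite group are inverted by $\alpha$ and centralized by $\alpha^{g}$. They have
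order at most $2$: this is clear if $C^{g}=C$, and otherwise it follows from (d) and
Lemma \ref{LemInv} $(1)$. But $L$ has no involutions.
\qed

\section{Centralizers and action}

We now study the action of $A$ on $L$. The main point is that one and the same group
acts on all generic lines through $\alpha$.

\begin{lem}\label{LemCentral}
The group $A$ is a rigid torus, central in $C$ and defined over $\mathcal{M}$. It
normalizes $C(\alpha y')$ for every $y'$ generic in $I$ over $\mathcal{M}$.
\end{lem}
\proof
In case (i) of Lemma \ref{LemDich}, $A$ is clearly a rigid torus. Consider case
(ii). As $C_{A}(\tau)=1$, the orbit $\tau^{A}$ is infinite, and so is $L$. Let
$L_{1}$ be an $A$-minimal subgroup of $L$. By Fact \ref{FactBasic} $(3)$ and
subtameness, $\rho(A)$ centralizes $L_{1}$. Since $L_{1}\subseteq\alpha I$ and
$\Sigma$ is finite, $\rho(A)=1$, and again $A$ is a rigid torus.

By (b) and Lemma \ref{LemTori} $(3)$, $A$ is central in $C$. The sum of all rigid
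tori of $Z(C)$ is a rigid torus defined over $\mathcal{M}$. So its subgroup $A$ is
defined over $\mathcal{M}$, by Lemma \ref{LemTori} $(2)$. The last claim follows, as
$y'$ and $y$ have the same type over $\mathcal{M}$.
\qed

\noindent
{\bf Proof of Proposition \ref{PropMain}.}
Let $\lambda$ and $\mu$ be independent generic elements of $A$ over $\mathcal{M}$,
and put $\nu=\lambda\mu$. Each of these three elements has definable hull $A$. So
their conjugacy classes all have Morley degree $1$ and the same rank
$$r=\rk(G)-\rk(C(A)),$$
with $0<r<\rk(G)$. From now on genericity is taken over a small model containing
$\mathcal{M}$, $\lambda$, and $\mu$.

Let $g$ be generic in $G$. We claim that $\lambda\mu^{g}$ is conjugate to $\nu$. The
element $\alpha^{g}$ is generic in $I$, so we may take it for $y$, with
$L=C(\alpha y)$. Let $s$ be the square root of $\alpha y$ in $L$. Then
$\alpha^{s}=\alpha^{g}$, so $g\in Cs$. As $\mu$ is central in $C$,
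$$\mu^{g}=\mu^{s}=\mu\,[\mu,s].$$
The map $l\mapsto[\nu,l]$ is an endomorphism of the abelian group $L$, whose image
$L_{\nu}$ is definable and $A$-invariant. The element $\nu$ centralizes $L/L_{\nu}$,
and hence so does $d(\nu)=A$. Thus $[\mu,s]=[\nu,l]$ for some $l$ in $L$, and
$$\lambda\mu^{g}=\nu\,[\nu,l]=\nu^{l},$$
as claimed.

Consequently, if $a\in\lambda^{G}$ and $b\in\mu^{G}$ are independent generics, then
$c=ab$ lies in $\nu^{G}$. It has rank $r$ over $b$, so it is generic in $\nu^{G}$
and independent of $b$. Let $b'$ be generic in $\mu^{G}$ over $a$ and $b$. The pairs
$(c,b)$ and $(c,b')$ have the same type, and $cb^{-1}\in\lambda^{G}$. Therefore
$$a\cdot bb'^{-1}=cb'^{-1}\in\lambda^{G}.$$
Since $a$ is generic in $\lambda^{G}$ over $b$ and $b'$, the nontrivial element
$bb'^{-1}$ belongs to
$$S=\{u\in G~|~\rk(\lambda^{G}u\cap\lambda^{G})=r\}.$$
As $\lambda^{G}$ has Morley degree $1$, $S$ is a definable subgroup. It is normal
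and $\alpha$-invariant, because $\lambda^{G}$ is invariant under conjugation by $G$
and by $\alpha$. So $S=G$. Taking $u$ generic in $G$ over $a$, we find that the
generic element $au$ of $G$ lies in $\lambda^{G}$. This contradicts $r<\rk(G)$.
\qed

\noindent
{\bf Proof of Theorem \ref{TheoZ}.}
By Lemma \ref{LemInv} $(3)$, the hypotheses pass to definable connected
$\alpha$-invariant subgroups and quotients. Let $G$ be a counterexample of least
rank. Its solvable radical is finite, and after factoring it out we have (a).
Condition (c) holds by minimality, and (b) and (d) hold by Lemma \ref{LemInv}. This
contradicts Proposition \ref{PropMain}.
\qed

For Theorem \ref{TheoOdd} we use four known results. In a connected group of odd
type every involution lies in a maximal $2$-torus \cite{BBC07,BC09}. In a connected
group the centralizer of a $2$-torus is connected \cite{AB08}. A $2$-torus of a
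nilpotent group of finite Morley rank is central, and Carter subgroups of connected
solvable groups are self-normalizing \cite{BN94,ABC08}.

\bigskip
\noindent
{\bf Proof of Theorem \ref{TheoOdd}.}
Let $G$ be a counterexample of least rank. Let $j$ be an involution, in a maximal
$2$-torus $T$. Then $T$ is central in $C(j)$, so $C(j)=C(T)$ is connected and $T$ is
its only maximal $2$-torus. If an involution $k$ commutes with $j$, then
$T\leq C(k)$, and so $k\in T$ and $C(k)=C(j)$. Thus commuting involutions have the
same centralizer.

Let $N$ be a definable abelian normal subgroup. It has finitely many involutions, so
these are central in $G$. As $G$ is not nilpotent, there are none. Involutions of
$G/N$ then lift to involutions. Their centralizers lift as well, by Lemma
\ref{LemInv} $(1)$ applied to $j$ and $j^{g}$ when $[j,g]\in N$. Hence $G/N$
satisfies the hypotheses, and $N$ is finite by minimality. So the solvable radical
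is finite and central. Factoring it out, we may assume (a).

Let $\alpha$ be conjugation by an involution $i$. We have seen (b). An involution in
the definable hull of a product of two conjugates of $i$ commutes with both, which
gives (d).

For (c), let $H$ be a proper definable connected subgroup normalized by $i$. It is
solvable, by minimality if it has involutions and by Theorem \ref{TheoZ} if it has
none. Suppose that $h\in H$ and that $i^{h}\neq i$ commutes with $i$. Then
$k=ii^{h}$ is an involution of $H$, and $C(k)=C(i^{h})=C$. So $h$ normalizes $C$,
and hence the nilpotent group $P=(H\cap C)\o$. The involution $k$ lies in a
$2$-torus of $H$, and thus in the maximal $2$-torus of $P$, which has finitely many
involutions. So $N\o_{H}(P)$ centralizes $k$, and $P$ is a Carter subgroup of $H$.
It is self-normalizing in $H$, so $h\in C$, a contradiction. This proves (c), and
Proposition \ref{PropMain} is contradicted.
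\qed

\noindent
{\bf Proof of Corollary \ref{CorSimple}.}
By Theorem \ref{TheoOdd}, $G$ has an infinite elementary abelian $2$-subgroup. By
the main theorem of \cite{ABC08}, it is then a simple algebraic group over an
algebraically closed field of characteristic $2$. Suppose its Lie rank is at least
$2$. An involution in the root group of the highest root centralizes a maximal
unipotent subgroup, in the algebraic sense, together with a nontrivial torus acting
nontrivially on it. Its centralizer is therefore not nilpotent. So the Lie rank is
$1$.
\qed

\noindent
{\bf Proof of Corollary \ref{CorAppl}.}
$(1)$. Maximal decent tori are conjugate \cite{Che05}, so a Frattini argument gives
$N(T)=C(T)$ for every maximal $2$-torus $T$. Two commuting conjugate involutions lie
in a Sylow $2$-subgroup, which normalizes such a $T$. They centralize $T$, and a
$2$-element centralizing a maximal $2$-torus belongs to it \cite{BC09}. Elements of
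$T$ which are conjugate in $G$ are conjugate in $N(T)$ \cite{BN94}, so the two
involutions are equal. Thus all involutions are isolated and Theorem \ref{TheoZ}
applies.

$(2)$. Let $H$ be the complement, $i$ and $i'$ involutions of $H$, and $j$ an
involution of a conjugate $H^{g}\neq H$. An involution of $d(ij)$ or of $d(i'j)$
would lie in $H\cap H^{g}=1$. So, as in Lemma \ref{LemInv} $(1)$, there are
involutions $m$ and $m'$ with $j^{m}=i$ and $j^{m'}=i'$. Both exchange $H$ and
$H^{g}$, so $mm'\in H\cap H^{g}=1$ and $i=i'$. Since $C(i)\leq H$, the involution
$i$ is isolated and has a nilpotent centralizer. By Theorem \ref{TheoZ}, $G$ is
solvable, and solvable Frobenius groups of finite Morley rank split
\cite[Chapter 11]{BN94}.

$(3)$. We use induction on the order of the $2$-group $P$. If $P\neq1$, let $\alpha$
be a central involution of $P$. It is isolated, and $C_{G}(\alpha)$ is connected by
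Lemma \ref{LemInv} $(3)$. By induction applied to $P/\langle\alpha\rangle$, this
centralizer is nilpotent, and $G$ is solvable by Theorem \ref{TheoZ}. If $P=1$, then
$G$ is solvable by hypothesis.

Suppose that $G$ acts nontrivially on one of its $G$-minimal sections, and let $K$
be the field given by Fact \ref{FactBasic} $(3)$. No definable section of $G$ has an
involution. So $K$ has characteristic different from $2$, and the image of $G$ in
$K^{\times}$ omits $-1$. Then $K$ is a bad field, which is excluded. Hence $G$ is
nilpotent.
\qed

The last step of the proof of Proposition \ref{PropMain} needs the stabilizer $A$ of
the generic line to be central in $C$. Our argument does not give this when $C$ is
solvable and nonnilpotent, for $A$ might then act nontrivially on $\rho(C)$. Nor
does it give it without subtameness, for $A$ might then be the additive group of a
field, lying outside the center of a nilpotent group $C$. We do not know how to
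exclude either possibility.

\end{document}
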